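# Surgery on circles and 2-positive Ricci curvature on all simply connected 5-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Crowley and Wraith that every closed simply connected 5-manifold admits a metric of 2-positive Ricci curvature. The main step is to show that this condition is preserved by surgery on circles in every dimension n ≥ 4. It follows that the condition places no restriction on the fundamental group in these dimensions. The construction exploits a cancellation of shear similar to the one behind Zhu's width estimate.

## 1. Introduction

A metric has *2-positive Ricci curvature* if the sum of the two smallest Ricci eigenvalues is everywhere positive. We call such a metric *2-positive*. Crowley and Wraith [CW, Conjecture 1.6] conjectured that every closed simply connected 5-manifold carries one.

### Previous results

- Wolfson [W] proved that 2-positivity is preserved by connected sums; see also Hoelzel [H]. Their theorems do not cover surgery on circles, because the model neck ℝ²×Sⁿ⁻² has two zero Ricci eigenvalues.
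- Crowley and Wraith [CW] treated (2j−1)-connected, 2j-parallelisable (4j+1)-manifolds for j ≥ 2, up to connected sum with a homotopy sphere. Their method fails in dimension five.
- In dimension five, positive Ricci curvature is known when H₂ is torsion-free [SY], on SU(3)/SO(3), and on many spin manifolds through Sasakian geometry [BG, K]. Together with connected sums, these results leave open Barden's non-spin manifolds X_j with H₂ = (ℤ/2ʲ)², j ≥ 2.
- Wolfson [W] conjectured that closed 2-positive manifolds have virtually free fundamental group. Chen and Zhang [CZ] recently disproved this by perturbing the product metric on T²×Sᵐ, which realizes the group ℤ². Their example also refutes the announced proof that is quoted in [CW].

### New results

**Theorem A.** *Every closed simply connected 5-manifold admits a metric of 2-positive Ricci curvature.*

**Theorem B.** *Let Mⁿ, n ≥ 4, have a 2-positive metric. Then so does the result of surgery on any framed embedded circle in M.*

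**Theorem C.** *For every n ≥ 4, every finitely presented group is the fundamental group of a closed orientable n-manifold with 2-positive Ricci curvature.*

The bound n ≥ 4 in Theorem C is sharp, since closed 3-manifolds of positive scalar curvature have virtually free fundamental group.

The 2008 preprint [L] asserts Theorems B and C for n ≥ 5, on the basis of a quoted surgery statement. I know of no proof of that statement, which would already have refuted Wolfson's conjecture. The remark in §2 shows that the usual warped-product surgery cannot give it.

### The idea

Zhu's width estimate under a Ricci bound [Z, §5] rests on the following identity for a surface in a 3-manifold, which he takes from Ros [R]:

$$\operatorname{Ric}(\nu,\nu)+|A|^2=\operatorname{Ric}(e_1,e_1)+\operatorname{Ric}(e_2,e_2)+H^2-2K .$$

For equidistant surfaces it reads Ric(e₁,e₁)+Ric(e₂,e₂) = 2K−H′−H². The *shear*, that is, the trace-free part of A, has cancelled. This is why Zhu's extremal bands can be doubly warped.

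We use a similar cancellation to construct metrics. Lemma 2 establishes it for plane fields of higher codimension that need not be integrable. With suitable shear, we turn a neighbourhood of a circle into an arbitrarily sharp cone (§§3–4) and then cap the cone off (§5). The perturbation in the cap, including its Poisson correction, is a localized version of the one in [CZ]. In §6 we build the manifolds X_j from copies of (S²)³/S¹.

## 2. Sheared metrics

Put m = n−2 ≥ 2. Let (Sᵐ, g_S) be the unit sphere, with coordinates y₁,…,y_{m+1} and Laplacian Δ_S. Fix a smooth cutoff χ: ℝ→[0,1] with χ = 1 on (−∞,1] and χ = 0 on [2,∞).

For a symmetric bilinear form R, let σ(R) be the sum of its two smallest eigenvalues. This is the minimum of its traces over 2-planes, so σ is monotone and superadditive. Its sign is unchanged if the inner product is rescaled. Recall that

$$\operatorname{Ric}(e^{2w}g)=\operatorname{Ric}(g)+E_g(w),\qquad E_g(w)=-m\nabla^2w-(\Delta w)g+m\,(dw^2-|dw|^2g).$$

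**Lemma 1.** *Let P be a 2-plane and κ > 0. Suppose R ≤ κ on P and R ≥ 2κ on P^⊥, and let B be the mixed block of R. Then* $\sigma(R)\ge \operatorname{tr}_PR-2|B|^2/\kappa$.

*Proof.* By Cauchy–Schwarz, $R\ge (R|_P-|B|^2/\kappa)\oplus(R|_{P^\perp}-\kappa)$. The two smallest eigenvalues on the right belong to the first block. ∎

Let Σ be a surface with a positive function f and a frame Z₁, Z₂, where [Z₁,Z₂] = k₁Z₁+k₂Z₂. On Σ×Sᵐ, call vectors tangent to the spheres *vertical*. A *rotation field* is a vertical field that is Killing on each sphere. Let X_i be Z_i plus a rotation field. Then

$$[X_1,X_2]=k_1X_1+k_2X_2+\Omega$$

for a rotation field Ω. Given functions p, q on Σ×Sᵐ, put

$$e_1=e^{p}(X_1+qX_2),\qquad e_2=e^{-p}X_2,\qquad P=\operatorname{span}(e_1,e_2).$$

The *sheared metric* g equals f²g_S on the spheres and makes e₁, e₂ orthonormal and orthogonal to the spheres. Direct calculation gives [e₁,e₂] = c₁e₁+c₂e₂+Ω, where

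$$c_1=e^{-p}(k_1-X_2p),\qquad c_2=e^{p}(k_2-qk_1-X_1p-qX_2p-X_2q).\tag{1}$$

Let D be the projection of ∇ to P, and put N = ∇log f. For vertical V and X∈P, let A_V X be the P-component of ∇_X V. For arbitrary V, define A_V using the vertical part of V. Finally, set

$$K_P=e_1c_2-e_2c_1-c_1^2-c_2^2,\qquad \Delta_P=e_1e_1+e_2e_2-c_2e_1+c_1e_2 .$$

**Lemma 2.** *For X∈P, a rotation field V and a function w,*

$$\operatorname{tr}_P\operatorname{Ric}=2K_P-m\frac{\Delta_Pf}{f}+e^{2p}\,\Omega(q)-|\Omega|^2,\tag{2}$$

$$\operatorname{Ric}(X,V)=\sum_i\big\langle (D_{e_i}A_V)X-A_{[e_i,V]}X,\,e_i\big\rangle+(m-1)\langle A_VX,N\rangle-\langle A_VN,X\rangle,\tag{3}$$

$$\operatorname{tr}_PE_g(w)=-(m+2)\Delta_Pw-2m\langle N,\nabla w\rangle-2f^{-2}\Delta_Sw+m\big(|\nabla^Pw|^2-2|dw|^2\big).\tag{4}$$

*Proof.* The flows of the X_i map spheres to spheres by homotheties. Hence the vertical part of ∇_V X is ⟨N,X⟩V.

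For vertical V, the brackets [V,X_i] are vertical. So, modulo vertical fields, $[V,e_1]=(Vp)e_1+e^{2p}(Vq)e_2$ and $[V,e_2]=-(Vp)e_2$. The Koszul formula gives, in the frame e₁, e₂,

$$A_V=-\frac12\begin{pmatrix}2Vp& e^{2p}Vq-\langle\Omega,V\rangle\\ e^{2p}Vq+\langle\Omega,V\rangle&-2Vp\end{pmatrix},\qquad 2\langle\nabla_Ve_1,e_2\rangle=e^{2p}Vq-\langle\Omega,V\rangle .\tag{5}$$

In particular tr A_V = 0, so $\sum_i\nabla_{e_i}e_i=c_2e_1-c_1e_2$. Therefore tr_P∇²w = Δ_P w and Δw = Δ_P w+m⟨N,∇w⟩+f⁻²Δ_S w. This proves (4).

For the other two formulas, use the general identity

$$\operatorname{Ric}(X,Y)=\operatorname{div}\nabla_XY-X(\operatorname{div}Y)-\operatorname{tr}(\nabla X\circ\nabla Y).$$

We have div e₁ = −c₂+m⟨N,e₁⟩, div e₂ = c₁+m⟨N,e₂⟩, and

$$\sum_i\operatorname{tr}(\nabla e_i\circ\nabla e_i)=c_1^2+c_2^2+m|N|^2-2\langle\nabla_\Omega e_1,e_2\rangle .$$

The symmetric part of A cancels here, because it is paired with the skew matrix ⟨∇_V e_i,e_j⟩. Taking X = Y = e_i and summing gives (2).

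Formula (3) is tensorial in X, so take X = X_j. Then ∇_X V = A_V X+[X,V]+⟨N,X⟩V. The last two terms are rotation fields, and rotation fields are divergence-free. Thus

$$\operatorname{div}\nabla_XV=\sum_i\langle D_{e_i}(A_VX),e_i\rangle+m\langle A_VX,N\rangle .$$

Multiplying block matrices gives

$$\operatorname{tr}(\nabla X\circ\nabla V)=\sum_i\langle A_VD_{e_i}X+A_{[e_i,V]}X,\,e_i\rangle+\langle A_VX,N\rangle+\langle A_VN,X\rangle .$$

Subtracting proves (3). ∎

We will need the leading part of (3). Put

$$\mathsf H=\begin{pmatrix}2p&q\\ q&-2p\end{pmatrix},\qquad \xi_1=2X_1p+X_2q,\qquad \xi_2=X_1q-2X_2p .$$

Replace A_V by $-\frac12V\mathsf H$, e_i by X_i, and D by componentwise differentiation. For X = X_j, the sum in (3) then becomes

$$-\tfrac12\sum_i\big(X_iV-[X_i,V]\big)\mathsf H_{ij}=-\tfrac12V\xi_j .\tag{6}$$

**Remark.** For an ordinary warped product over a disc, (2) and Gauss–Bonnet give

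$$\int\operatorname{tr}_P\operatorname{Ric}\le4\pi-\oint(2k_g+m\,\partial_\nu\log f).$$

For the boundary data of a thin tube of radius r around a circle of length L, the right side is about 4π−mL/r < 0. So no 2-positive warped product over a disc can replace such a tube.

## 3. Sharpening a cone

On C_L = (0,∞)×(ℝ/Lℤ)×Sᵐ consider

$$g_a=dr^2+d\theta^2+a^2r^2g_S,\qquad 0<a\le1 .$$

Its Ricci eigenvalues are 0 on the (r,θ)-plane and (m−1)(a⁻²−1)r⁻² on the spheres. The dilation (r,θ)↦(λr,λθ) is a homothety from (C_L,g_a) to (C_{λL},g_a).

In §§3–4, the notation T = O(ρ) means that $r^j|\nabla^jT|\le C_j\rho$ for every j, with respect to g_a.

**Proposition 3.** *Let I⊂(0,1) be compact. There is ε∈(0,½] with the following property. For every μ > 0 there is c∈(0,1) such that, for each a∈I, some metric h on C_{2π} satisfies σ(Ric h) ≥ 0 and:*

1. *|h−g_a|+r|∇(h−g_a)| ≤ μ everywhere;*
2. *h = g_a+O(r^{−ε}) as r→∞;*
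3. *after multiplying r and θ by suitable positive constants, h = g_{(1−c)a}+O(r^ε) as r→0.*

*Proof.* Put κ = ⅓ min_I(a⁻²−1). We construct h = g_a+O(t) for a small parameter t > 0, with all constants uniform in a∈I. For small t, property 1 then holds, and Lemma 1 applies with constant κ/r².

**The case m ≥ 3.** Take h = dr²+u²dθ²+f²g_S, where

$$u=1+16t(1+r)^{-1/2},\qquad f=ar\Big(1-\frac t{1+r}\Big).$$

The mixed Ricci block vanishes. We have f(0) = 0 and f″ = 2at(1+r)⁻³ > 0, so f′ ≥ f/r. Also u′ < 0. Since m ≥ 3,

$$-2u''-\frac{mu'}r=8t(1+r)^{-5/2}\Big(\frac mr+m-3\Big)\ge\frac{8mt}{r}(1+r)^{-5/2}.$$

For small t we have u ≤ 2 and f ≥ ar/2. Hence

$$uf\operatorname{tr}_P\operatorname{Ric}=-2u''f-mu'f'-muf''\ge4amt\big((1+r)^{-5/2}-(1+r)^{-3}\big)\ge0 .$$

The proposition holds with ε = ½ and c = t.

**The case m = 2.** Here we use shear. For ε∈(0,½], put

$$\rho=(r^\varepsilon+r^{-\varepsilon})^{-1},\qquad \zeta=r^\varepsilon e^{-r+i\theta}(y_1+iy_2).$$

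Then ζ = O(ρ), uniformly in ε. Let g be the sheared metric with

$$X_1=\partial_r,\qquad X_2=\partial_\theta,\qquad 2p+iq=t\zeta,\qquad f=ar\big(1-t^2\chi(r)/24\big).$$

We set h = e^{2w}g with w = tw₁+t²w₂. The functions w_i will satisfy r dw_i = O(ρ).

Let B be the mixed block of Ric h. Taking norms and traces with respect to g, it suffices by Lemma 1 to arrange that

$$\Psi:=r^2\operatorname{tr}_P\operatorname{Ric}(h)-2\kappa^{-1}r^4|B|^2>0 .$$

The plane field P is tangent to the surfaces y = const. These have area element dr dθ and Gauss curvature K_P. By (2) and (4),

$$\operatorname{tr}_P\operatorname{Ric}(h)=2K_P-\frac{2\Delta_Pf}{f}-\frac4f\operatorname{div}_P(f\nabla^Pw)-\frac{2\Delta_Sw}{f^2}+2|\nabla^Pw|^2-4|dw|^2 .\tag{7}$$

At g = g_a, the part of Ψ linear in w is

$$\mathcal Lw=-4\big((r\partial_r)^2+r^2\partial_\theta^2\big)w-2a^{-2}\Delta_Sw .$$

*Step 1: solving 𝓛w = F.* Suppose F = O(ρ) is a finite sum of modes $F_0(r)e^{ij\theta}Y(y)$, with Y a nonconstant spherical harmonic. We claim that there is a solution w = O(ρ) with the same modes, and that the estimate is independent of ε.

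On one mode, 𝓛 acts as −4(r∂_r)²+4j²r²+2λ/a², where λ ≥ 2 is the eigenvalue of Y. Since |(r∂_r)²ρ| ≤ ε²ρ, this operator sends ρ to a function that is at least 3ρ. Solve the Dirichlet problem on an exhaustion by intervals. The maximum principle bounds the solutions by Cρ, and a subsequence converges.

The operator 𝓛 is elliptic and invariant under dilations, θ-translations and rotations. These act transitively on the universal cover. Interior Schauder estimates there give the derivative bounds, proving the claim.

*Step 2: first order.* We have

$$\xi_1+i\xi_2=t(\partial_r-i\partial_\theta)\zeta=t\varepsilon\zeta/r .$$

By (1) and (7), the first-order term of Ψ is

$$t\mathcal Lw_1-r^2(\partial_r\xi_1+\partial_\theta\xi_2+2\xi_1/r).$$

By Step 1, it vanishes for some $w_1=\operatorname{Re}\big(W_1(r)e^{i\theta}(y_1+iy_2)\big)=O(\varepsilon\rho)$.

Since m = 2 and Ω = 0, the last two terms of (3) cancel. By (6) and the conformal formula, the coefficient of t in r²B is therefore O(ερ). The constants in both of these O(ερ) estimates are independent of ε.

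The function Ψ vanishes wherever the jets of p, q, r dw and rχ′ vanish, and all of these are O(ρ). Taylor's theorem gives

$$\Psi=t^2(\mathcal Lw_2+Q)+O(t^3\rho),\tag{8}$$

where Q = O(ρ) does not depend on w₂. The function Q is a trigonometric polynomial in θ and a polynomial in y. It is invariant under

$$(\theta,\;y_1+iy_2)\mapsto(\theta+\alpha,\;e^{-i\alpha}(y_1+iy_2)).$$

Hence its mean $\bar Q$ over S² depends only on r.

*Step 3: the integral $\int_0^\infty\bar Q\,dr/r$ is positive.* Set w₂ = 0. Multiply (7) by r, average over θ and y, integrate in r, and take the coefficient of t². The boundary terms below vanish or cancel because ρ→0 at both ends.

- Since K_P = div_P(c₂e₁−c₁e₂),
$$\iint2rK_P\,dr\,d\theta=2\iint e^{2p}(p_r+qp_\theta+q_\theta)\,dr\,d\theta=\iint e^{2p}q_\theta\,dr\,d\theta .$$
The t²-coefficient of the last integrand is (Re ζ)², whose mean is $\frac13r^{2\varepsilon}e^{-2r}$. So this contribution tends to 1/6 as ε→0.
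- Through order t², we have −2rΔ_P f/f = −2Δ_P r+(t²/12)(rχ)″. The first term integrates to zero. The second contributes −1/12.
- Through order t², the terms linear in w are −4 div_P(r∇^P w) and −2Δ_S w/(a²r). Both integrate to zero.
- The terms quadratic in dw, and the term |B|² in Ψ, contribute at most $C\varepsilon^2\int\rho^2\,dr/r\le C'\varepsilon$ in absolute value.

Thus the integral tends to 1/12 as ε→0, uniformly on I. Fix ε so that it is at least 1/24.

*Step 4: second order.* Define β_a by $\int(\beta_a\rho-\bar Q)\,dr/r=0$. On I, the numbers β_a lie between two positive constants.

We solve 𝓛w₂ = β_aρ−Q. Step 1 handles the part $\bar Q-Q$. The radial part is $-4(r\partial_r)^2W=\beta_a\rho-\bar Q$. Its right side has integral zero, so there is a solution with rW′ = O(ρ) and W(∞) = 0.

Now (8) gives Ψ = β_a t²ρ+O(t³ρ), which is positive for small t. Moreover w = O(r^{−ε}) at infinity and w = const+O(r^ε) at zero. Properties 2 and 3 follow, with c = t²/24. ∎

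## 4. Thin ends

**Lemma 4.** *For s∈(0,1) there is μ_s > 0, independent of a, with the following property. At any point where |h−g_a|+r|∇(h−g_a)| ≤ μ_s and 0 < δr^s ≤ μ_s,*

$$\sigma\big(E_h(-\delta r^s)\big)\ge\mu_s\,\delta r^{s-2}.$$

*Proof.* For h = g_a, the part linear in δ has eigenvalues $\delta s r^{s-2}$ times

$$(m+1)s-1,\quad m+s-1,\quad 2m+s-1,\ \dots,\ 2m+s-1 .$$

The two smallest of these numbers have sum (m+2)s+m−2 > 0. The quadratic part, and the error from replacing g_a by h, are at most $C(m)\mu_s\delta r^{s-2}$. Take μ_s small. ∎

Let Γ be a framed circle in a 2-positive manifold M. We may assume that the framing is orthonormal. In polar Fermi coordinates (r,θ,y), with θ the arclength, the metric is g₁+O(r).

An *(a,s)-end* is a 2-positive metric on M∖Γ that equals $e^{-2\delta r^s}g_a$ near r = 0, for some δ > 0. Here we allow r and θ to be multiplied by positive constants.

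**Proposition 5.** *There are (a,s)-ends with a arbitrarily small.*

*Proof.* We use two moves. In both, h = g_a+O(r^{s′}) near r = 0, and 0 < s < s′ ≤ 1.

*(i) A 2-positive metric equal to $e^{-2\delta r^s}h$ near r = 0 can be changed to an (a,s)-end.* Replace h by h+χ(r/λ)(g_a−h). This metric is g_a+O(r^{s′}) uniformly in λ, so it has σ(Ric) ≥ −Cr^{s′−2}. For small λ, the gain in Lemma 4 dominates this error on r ≤ 2λ.

*(ii) A 2-positive metric equal to h near r = 0 can be changed to an (a,s)-end.* Multiply it by $\exp(-2\delta\chi(r/\lambda)r^s)$, choosing first λ and then δ small. The result is 2-positive on r ≤ λ by Lemma 4, and on λ ≤ r ≤ 2λ by openness of the condition. Now apply (i).

Move (ii) gives a (1,½)-end. Fix a small λ and replace g₁ by $g_1+\chi(r/\lambda)(g_{a_0}-g_1)$, with a₀ < 1 close to 1. By openness and Lemma 4, this gives an (a₀,½)-end.

Let 0 < a₁ < a₀ be arbitrary. Apply Proposition 3 to I = [a₁,a₀] to obtain ε. Put s = ε/2, and let c correspond to μ = μ_s. Move (ii) gives an (a₀,s)-end.

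Suppose we have an (a,s)-end with a∈I and θ-period L. Lift the metric h of Proposition 3 to C_{2πj}, and rescale it by a dilation to a metric h_j on C_L. Property 1 is preserved. By property 2, h_j→g_a smoothly on compact sets as j→∞.

Fix a small λ and replace g_a in the end by g_a+χ(r/λ)(h_j−g_a). On r ≤ λ the result is 2-positive, by Lemma 4 and σ(Ric h_j) ≥ 0. On λ ≤ r ≤ 2λ it is 2-positive for large j. Property 3 and move (i) now give a ((1−c)a,s)-end.

Since c does not depend on a∈I, finitely many repetitions give a < a₁. ∎

We next produce a collar whose positivity does not depend on a. Let φ(r) = −exp(−1/(2−r)) for r < 2, and φ = 0 for r ≥ 2. As r↑2, we have φ″ < 0 and φ′/φ″→0.

Suppose that a metric h satisfies ½ ≤ |dr|² ≤ 2 and |∇²r| ≤ m. Then E_h(φ) differs from −φ″(m dr²+|dr|²h) by at most C(m)|φ′|. So there is d = d(m)∈(0,¼) such that

$$E_h(\varphi)\ge\tfrac14|\varphi''|\,h>0\qquad\text{for }2-3d\le r<2 .\tag{9}$$

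This applies to every g_a. Put J = [2−3d, 2−2d].

**Corollary 6.** *There are arbitrarily small a such that M minus a tube around Γ has a 2-positive metric with boundary collar*

$$\big(J\times(\mathbb R/L\mathbb Z)\times S^m,\ e^{2\varphi}g_a\big)$$

*for some L ≥ 2π. Here r increases into M.*

*Proof.* Scale up an (a,s)-end. On 1 ≤ r ≤ 3 it becomes e^{2v}g_a, where v = −δ′r^s, δ′ is as small as we wish, and L is large.

Delete the region r < 2−3d and multiply the metric by e^{2φ}. By (9), it stays 2-positive. Now cut off v within [2−2d, 2−d], so that it vanishes on J. On that interval e^{2φ}g_a is 2-positive by (9), uniformly in L. So the cutoff preserves 2-positivity when δ′ is small. ∎

## 5. The cap

**Proposition 7.** *There is a_* = a_*(m) > 0 such that, for all a < a_* and L ≥ 2π, the manifold D²×Sᵐ has a 2-positive metric that equals e^{2φ}g_a near its boundary {r = 2−2d}. Here θ has period L and r increases outwards.*

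*Proof.* **The base.** Put ℓ = L/2π. Give the disc −ℓ ≤ r ≤ 2−2d the polar coordinates (ℓ+r, θ/ℓ). Define a metric γ and a function f on it by

$$(\gamma,f)=\big(dr^2+(1+r/\ell)^2d\theta^2,\ 1\big)\quad(r\le0),\qquad (\gamma,f)=\big(e^{2\varphi}(dr^2+d\theta^2),\ re^{\varphi}\big)\quad(r\ge1).$$

On [0,1], interpolate with a fixed cutoff.

Rotate the polar orthonormal frame through the angle −θ/ℓ. This gives a smooth orthonormal frame $\bar Z_1,\bar Z_2$ on the disc, parallel on the flat part. Its structure functions $\bar k_i$, the functions $f^{\pm1}$, and all their frame derivatives are bounded independently of L. All estimates below are therefore uniform in L.

Put Θ = 2K_γ−mΔ_γ f/f. On J this is tr_P Ric(e^{2φ}g_a), so by (9) it has a positive lower bound there.

Choose a smooth function T(r) that equals 1 for r ≤ 2−3d and vanishes near 2−2d. Then fix a constant Λ so large that

$$\bar Q:=\Theta+\frac{T^4(\Lambda^2-2f^2)}{m+1}\tag{10}$$

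has a positive lower bound on the disc, independent of L.

**The shear.** Consider the Killing fields Y₁ = y₃∂₁−y₁∂₃ and Y₂ = y₂∂₃−y₃∂₂ on Sᵐ. They satisfy

$$Y_1y_1+Y_2y_2=0,\qquad Y_1y_2=Y_2y_1=0,\qquad [Y_1,Y_2]=y_1\partial_2-y_2\partial_1 .\tag{11}$$

Put η = √a. Let g be the sheared metric determined by f and

$$X_i=\eta^2\bar Z_i+\eta TY_i,\qquad 2p=\eta\Lambda Ty_1,\qquad q=\eta\Lambda Ty_2 .$$

Thus $k_i=\eta^2\bar k_i$. Near the boundary, a²g = e^{2φ}g_a.

In this proof, O(ηʲ) includes bounds on all derivatives along the $\bar Z_i$ and along the spheres. Applying X_i therefore gains a factor η. We have

$$c_i,\,N=O(\eta^2),\qquad \Omega=\eta^2T^2[Y_1,Y_2]+O(\eta^3),\qquad A_V=-\tfrac12V\mathsf H+O(\eta^2).$$

Computed in an adapted orthonormal frame, Ric g differs by O(η) from the form that is 0 on P and (m−1)f⁻² on the spheres. By (11), ξ = O(η³). So (3) and (6) show that the mixed block is

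$$B=O(\eta^3).\tag{12}$$

**The trace.** We claim that

$$\operatorname{tr}_P\operatorname{Ric}(g)=\eta^4Q+O(\eta^5),\tag{13}$$

where the mean of Q over each sphere is the function $\bar Q$ of (10).

The last term of (2) is −η⁴T⁴f²(y₁²+y₂²)+O(η⁵). It contributes −2T⁴f²/(m+1) to the mean of Q.

Expand the other terms of (2) using (1). Each resulting term contains exactly two factors, each of which is either of base type ($\eta^2\bar Z_i$ or $\eta^2\bar k_i$) or of sphere type (ηTY_i).

*Two base factors.* These terms sum to η⁴Θ+O(η⁵).

*One factor of each type.* These terms vanish when p = q = 0, because Y_i annihilates functions on the disc. Their sum is therefore η⁴ times a linear function of y, plus O(η⁵). A linear function has mean zero.

*Two sphere factors.* Let $\hat e_i,\hat c_i$ be obtained from e_i, c_i by replacing X_i with Y_i and k_i with 0. On the sphere, $\operatorname{div}_S\hat e_1=-\hat c_2$ and $\operatorname{div}_S\hat e_2=\hat c_1$. So these terms sum to

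$$\eta^2T^2\Big(2\operatorname{div}_S(\hat c_2\hat e_1-\hat c_1\hat e_2)+e^{2p}[Y_1,Y_2]q\Big).$$

The part of the bracket that is linear in (p,q) is

$$-Y_1(2Y_1p+Y_2q)-Y_2(Y_1q-2Y_2p),$$

which vanishes by (11). Hence the sum is O(η⁴). The divergence has mean zero, and

$$e^{2p}[Y_1,Y_2]q=\eta\Lambda Ty_1+\eta^2\Lambda^2T^2y_1^2+O(\eta^3).$$

So these terms contribute Λ²T⁴/(m+1) to the mean of Q. This proves (13).

**The correction.** On each sphere, let W be the mean-zero solution of

$$2\Delta_SW=f^2(Q-\bar Q).$$

Then W is smooth and uniformly bounded with all derivatives. It vanishes near the boundary, where Q = Θ.

By (4) and (13), the Ricci form of $e^{2\eta^4W}g$ has P-trace $\eta^4\bar Q+O(\eta^5)$ with respect to g. Its mixed block is still O(η³). Lemma 1 gives

$$\sigma(\operatorname{Ric})\ge\eta^4\bar Q-C\eta^5>0$$

for small η. Multiplying the metric by a² finishes the proof. ∎

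**Proof of Theorem B.** Apply Corollary 6 with a < a_*. Glue in the cap of Proposition 7 along the part of the collar where the two metrics agree. The coordinates θ and y come from the given framing, so the result is the prescribed surgery. ∎

**Proof of Theorem C.** The product S¹×Sⁿ⁻¹ is 2-positive. By [W], so is a connected sum of copies of it, one for each generator of the group. Represent the relators by disjoint embedded circles. Their normal bundles are trivial by orientability. Since n ≥ 4, van Kampen's theorem shows that surgery on them gives the required group. Apply Theorem B. ∎

## 6. Proof of Theorem A

By Barden's classification [B], every closed simply connected 5-manifold is a connected sum of manifolds from the following list:

1. S⁵, the two S³-bundles over S², and SU(3)/SO(3);
2. the spin manifolds M_k with H₂ = (ℤ/k)², where k is a prime power;
3. the manifolds X_j, j ≥ 1, where X_j is the unique closed simply connected non-spin 5-manifold with H₂ = (ℤ/2ʲ)².

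The manifolds in the first group have positive Ricci curvature; for the nontrivial bundle see [N]. The manifold M_k has a positive Sasakian structure whenever 30 does not divide k, and hence a metric of positive Ricci curvature [K; BG]. This covers the second group. Also, X₁ is the connected sum of two copies of SU(3)/SO(3).

Connected sums preserve 2-positivity [W]. So Theorem A follows from the next proposition with k = 2ʲ⁻¹−1, j ≥ 2.

**Proposition 8.** *For each k ≥ 1 there is a closed, simply connected, non-spin, 2-positive 5-manifold with H₂ = (ℤ/(2k+2))².*

*Proof.* **The block.** Let S¹ act on Z = S²×S²×S² by simultaneous rotation of the round factors. Label the poles of S² by 0 and 1. The action is free away from the eight fixed points v∈{0,1}³.

At each fixed point, the action is the Hopf action on ℂ³, once we conjugate the factors with v_i = 1. Remove small invariant balls around the fixed points, and let W be the quotient. It is simply connected and oriented, and its boundary consists of eight copies of ℂP². The boundary orientation at v, compared with the complex orientation, alternates with the parity of v₁+v₂+v₃.

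**Its metric.** The quotient metric on the free part is 2-positive. Indeed, O'Neill's formula gives Ric ≥ 0. Suppose that Ric(X,X) = 0 for a horizontal vector X = (X₁,X₂,X₃). Write 𝖩 for the complex structure of Z. Then

$$R_Z(Y,X,X,Y)=\sum_i\langle Y,\mathsf JX_i\rangle^2$$

vanishes for all horizontal Y. So 𝖩X is tangent to the orbit. The kernel of Ric therefore has dimension at most one.

Near a fixed point, the quotient metric is dr²+r²g_FS+O(r²), with scale-invariant derivative bounds. Here Ric(g_FS) = 6g_FS. The exact cone has σ(Ric) = 3/r². Cutting off the error at a small radius thus preserves 2-positivity and makes the metric exactly conical near r = 0.

Replace the tip of this cone by $e^{2\psi(x)}(dx^2+g_{FS})$. Choose ψ with ψ′ = 1 for large x, ψ′ = 0 for very negative x, and 0 ≤ ψ″ ≤ ½. Up to the factor $e^{-2\psi}$, the Ricci eigenvalues are −4ψ″ (once) and 6−ψ″−3ψ′² (four times). The sum of the two smallest is at least ½.

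Hence W has a 2-positive metric that is a product near its boundary. By scaling the inserted pieces, we may give all eight boundary components the same small size.

**Its homology.** The removed fixed points have codimension six, so $H^j(W)=H^j_{S^1}(Z)$ for j ≤ 4. By Leray–Hirsch, H³(W) = 0, and H²(W) is free on classes τ, x₁, x₂, x₃. Here τ generates H²(BS¹). The class x_i comes from the i-th factor, and restricts to 0 at its pole 0 and to τ at its pole 1.

Therefore H₂(W) = ℤ⁴. With a suitable sign for τ, a projective line in the boundary component v represents the class [v] = (1,v₁,v₂,v₃). The classes

$$A=[000],\qquad B=[100],\qquad C=[110],\qquad D=[111]$$

form a basis. Put U = C−B and V = A+D. Then

$$[010]=A+U,\qquad -[011]=B-V,\qquad -[001]=C-V,\qquad [101]=D-U .\tag{14}$$

**Gluing.** Two boundary components can be glued isometrically by the identity of ℂP² or by complex conjugation. So we may identify their line classes with either sign.

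Take copies W₁,…,W_k of the block. For i < k, glue the components 010, 011, 001, 101 of W_i to the components 000, 100, 110, 111 of W_{i+1}, with signs +, −, −, +. By (14), this imposes

$$(A_{i+1},B_{i+1},C_{i+1},D_{i+1})=(A_i+U_i,\ B_i-V_i,\ C_i-V_i,\ D_i-U_i).$$

In particular U_{i+1} = U_i and V_{i+1} = V_i.

Glue the components 010, 011, 001, 101 of W_k to the components 110, 111, 000, 100 of W₁. Choose the signs so as to impose, in terms of the classes of W₁,

$$(A+kU,\ B-kV,\ C-kV,\ D-kU)=(-C,\ D,\ A,\ -B).\tag{15}$$

The result is a closed 2-positive manifold M. Every gluing pairs components of opposite parity, so M is orientable. The blocks and their boundary components are simply connected, so π₁(M) is free. By Mayer–Vietoris, H₂(M) is the quotient of ℤ⁴ by the relations (15).

To compute this group, use the basis A, C, U, V, so that B = C−U and D = V−A. The relations (15) are equivalent to

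$$A=C-kV,\qquad 2C=k(V-U),\qquad (k+1)(V-U)=0,\qquad (k+1)(V+U)=0 .$$

The middle two give V = U−2C. Eliminating A and V leaves the generators C and U, with relations (2k+2)C = (2k+2)U = 0. Hence

$$H_2(M)=(\mathbb Z/(2k+2))^2 .$$

**Killing π₁.** Fix a projective line in one of the gluing hypersurfaces. The class w₂(M) is nonzero on it, because ℂP² is not spin. Choose disjoint embedded circles that avoid this line and represent a free basis of π₁(M).

Surgery on these circles gives a simply connected non-spin manifold M′. It is 2-positive by Theorem B.

Removing the circles does not change H₁ or H₂, since they have codimension four. Gluing in the copies of D²×S³ attaches 2-cells along a basis of H₁, and then 5-cells. So H₂(M′) = H₂(M). This proves Proposition 8, and with it Theorem A. ∎
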